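\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{cite}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Self-similar sets with segment components]{Quasisymmetric and Lipschitz classification of self-similar sets with segment components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact sets whose non-trivial components are well separated line segments occurring at all places and scales, and call them needle sets. We prove that all needle sets are quasisymmetrically equivalent. For self-similar needle sets with the open set condition and commensurable ratios, we give a necessary and sufficient condition for Lipschitz equivalence. For fractal gaskets, this removes the assumption on block sizes from a theorem of Huang, Wen, Yang and Zhu and answers their open question. It also shows that the fractal squares of order $3$ with $5$ branches which are neither connected nor totally disconnected form a single Lipschitz class.
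\end{abstract}

\maketitle

\section{Introduction}

A basic problem about fractals is to classify them up to homeomorphisms, quasisymmetric maps or bi-Lipschitz maps. Much is known for totally disconnected sets. David and Semmes \cite[Proposition 15.11]{DS} showed that all compact, doubling, uniformly perfect and uniformly disconnected spaces are quasisymmetrically equivalent. Following \cite{CP,FM,RRX}, Xi and Xiong \cite{XX} found complete Lipschitz invariants for totally disconnected self-similar sets with the open set condition and commensurable ratios.

Far less is known once there are non-trivial components, even if they are only line segments. Luo and Liu \cite{LL} listed the fractal squares of order $3$ with $5$ branches. Those which are neither connected nor totally disconnected have segments as their non-trivial components, and they fall into six affine classes. Xi and Xiong asked in 2009 whether two particular ones are Lipschitz equivalent, see \cite[Question 1]{RZ}. Rao and Zhu \cite{RZ} proved the equivalence of another pair by means of a transducer. Automata were then used by Zhu and Yang \cite{ZY}, and by Huang, Wen, Yang and Zhu \cite{HWYZ}, who obtained a sufficient condition for the equivalence of two fractal gaskets. The classification of the five remaining squares, even up to homeomorphism, is stated as open in \cite{HWYZ}.

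In this paper we prove analogues of the theorems of David--Semmes and of Xi--Xiong for sets with segment components. We write $|A|$ for the diameter of $A$. Two points of a set $X$ lie in the same \emph{$\delta$-component} if they are joined by a finite chain in $X$ with steps of length at most $\delta$.

\begin{defn}[Needle set]\label{def:needle}
Let $X\subset\R^d$ be a compact set with $|X|>0$, each of whose connected components is a point or a line segment. The segments are called \emph{needles}. We call $X$ a \emph{needle set} if there is $C_0\ge1$ such that

(N1) $\min\{|L|,|\tilde L|\}\le C_0\dist(L,\tilde L)$ for any two distinct needles $L,\tilde L$;

(N2) for every $\delta>0$, each $\delta$-component of $X$ lies in the closed $C_0\delta$-neighborhood of one connected component of $X$;

(N3) each closed ball with center in $X$ and radius $0<\rho\le|X|$ contains a needle of length at least $\rho/C_0$.
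\end{defn}

A bijection $f:X\to X'$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ with
$$
\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\eta\left(\frac{|x-y|}{|x-z|}\right)
$$
for all distinct $x,y,z\in X$. It is \emph{bi-H\"older} if $f$ and $f^{-1}$ are H\"older continuous. We write $X\simeq X'$ if there is a bi-Lipschitz bijection from $X$ to $X'$.

\begin{thm}\label{thm:qs}
Between any two needle sets there is a homeomorphism which is quasisymmetric and bi-H\"older.
\end{thm}

Let $K\subset\R^d$ be the attractor of an iterated function system (IFS) of similitudes $\{\varphi_i\}_{i=1}^N$ with ratios $r_i$, satisfying the open set condition (OSC). By Schief \cite{Sch}, the open set $O$ can be chosen to meet $K$; we fix such an $O$. Let $s=\dim_HK$ and let $\mu$ be the normalized $s$-dimensional Hausdorff measure on $K$. A clopen (that is, relatively closed and open) subset of $K$ is \emph{interior} if it is contained in $O$.

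We call $K$ \emph{commensurable} if $r_i=r_K^{k_i}$ for a number $r_K$ and positive integers $k_i$ with $\gcd(k_1,\dots,k_N)=1$. In this case put $p_K=r_K^s$. Following \cite{XX}, let $I_K$ be the ideal of $\Z[p_K]$ generated by the measures of the interior sets. The central result of the paper is the following.

\begin{thm}\label{thm:Lip}
Let $E$ and $F$ be self-similar needle sets satisfying the OSC, and let $E$ be commensurable. Then $E\simeq F$ if and only if

\emph{(i)} $\dim_HE=\dim_HF$;

\emph{(ii)} $F$ is commensurable and $\log r_E/\log r_F\in\mathbb Q$;

\emph{(iii)} $I_E=aI_F$ for some real $a>0$.

\noindent In particular, if $E$ is generated by $N_E$ maps of ratio $r_E$ and $F$ by $N_F$ maps of ratio $r_F$, then $E\simeq F$ if and only if
\begin{equation}\label{eq:uniform}
r_E^k=r_F^l\quad\text{and}\quad N_E^k=N_F^l\quad\text{for some integers }k,l\ge1.
\end{equation}
\end{thm}

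Conditions (i)--(iii) are those found by Xi and Xiong \cite[Theorem 1.1]{XX} in the totally disconnected case. What is new is that they still suffice in the presence of needles, whatever the lengths and positions of the needles are.

We now turn to fractal gaskets, in the terminology of \cite{HWYZ}. Let $\triangle$ be the triangle with vertices $\omega_\alpha=(0,0)$, $\omega_\beta=(1,0)$, $\omega_\gamma=(1/2,\sqrt3/2)$, and denote its base by $[0,1]$.

\begin{defn}[\cite{HWYZ}]
The attractor $K$ of the maps $\varphi_i(z)=r_i(z+d_i)$, $0<r_i<1$, $1\le i\le N$, is a \emph{fractal gasket} if the triangles $\varphi_i(\triangle)$ lie in $\triangle$ and any two of them meet at most in a common vertex. A \emph{horizontal block} is a maximal sequence $i_1,\dots,i_k$ with $\varphi_{i_j}(\omega_\beta)=\varphi_{i_{j+1}}(\omega_\alpha)$ for $j<k$. If the triangles of a block cover $[0,1]$, it is the \emph{$\alpha\beta$-block}.
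\end{defn}

The main theorem of \cite{HWYZ} concerns gaskets with an $\alpha\beta$-block such that either $\omega_\gamma\notin K$, or the triangle containing $\omega_\gamma$ meets no other triangle (the top isolated condition). It says that two such gaskets are bi-H\"older equivalent if their blocks correspond bijectively with equal sizes and their $\alpha\beta$-blocks have equal size, and Lipschitz equivalent if moreover all their maps have one and the same ratio. Its authors asked whether it is enough that the top triangle is not connected to the base in $\bigcup_i\varphi_i(\triangle)$.

Accordingly, let $\cF$ be the collection of fractal gaskets $K\ne[0,1]$ which have an $\alpha\beta$-block, and for which the component of $\bigcup_i\varphi_i(\triangle)$ containing $[0,1]$ does not contain $\omega_\gamma$.

\begin{thm}\label{thm:gasket}
Every member of $\cF$ is a needle set. Consequently, for $E,F\in\cF$:

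\emph{(i)} $E$ and $F$ are always quasisymmetrically and bi-H\"older equivalent.

\emph{(ii)} If $E$ is commensurable, then $E\simeq F$ if and only if the three conditions of Theorem \ref{thm:Lip} hold. If each of $E,F$ has a uniform ratio, then $E\simeq F$ if and only if \eqref{eq:uniform} holds.
\end{thm}

So the question of \cite{HWYZ} has a positive answer, and no assumption on the sizes of the blocks is needed. For a common uniform ratio, the number of maps is a complete Lipschitz invariant.

\begin{remark}
The class $\cF$ cannot be enlarged: a gasket which has an $\alpha\beta$-block and is not in $\cF$ is not homeomorphic to a member of $\cF$. See Appendix \ref{app}. For gaskets without an $\alpha\beta$-block see Remark \ref{rem:td}.
\end{remark}

A \emph{fractal cube} of order $m\ge 2$ with $N$ branches is a non-empty compact set $K=(K+\mathcal D)/m$, where $\mathcal D\subset\{0,\dots,m-1\}^d$ has $N$ elements. For $d=2$ it is a \emph{fractal square}.

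\begin{thm}\label{thm:cube}
Let $K$ be a fractal cube which is neither totally disconnected nor contained in a line, and whose non-trivial components are segments. If for each $\eps>0$ only finitely many components are longer than $\eps$, then $K$ is a needle set. The last hypothesis holds automatically when $d=2$ and $N<2m$.
\end{thm}

Together with Theorem \ref{thm:Lip} and the list in \cite{LL}, this settles the questions on fractal squares mentioned above.

\begin{coro}
All fractal squares of order $3$ with $5$ branches which are neither connected nor totally disconnected are Lipschitz equivalent.
\end{coro}

Here is the idea of the proofs. Given a clopen set on each side, we map the $n$ longest needles of one affinely onto those of the other, divide what remains into pairs of smaller clopen sets, and repeat. This gives a quasisymmetric map. To make it bi-Lipschitz we arrange that paired sets have equal measure, by moving small clopen sets toward each needle according to a flow. The use of a flow is in the spirit of Whyte \cite{Wh}, and the map in \cite{RZ} already shifts cylinders toward a point of a segment. The difficulty is that these moves must not spoil the comparison between the lengths of the needles to be paired next. It is resolved by the notion of a round set in Section \ref{sec:ideal}.

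\begin{exam}\label{exam}
Let $r=1/14$. Let $E$ and $F$ each have an $\alpha\beta$-block of $14$ maps of ratio $r$, and two further blocks which lie in the interior of $\triangle$ and touch no other block. Let the ratios in these blocks be $(r,r^2)$, $(r,r,r)$ for $E$, and $(r,r)$, $(r,r,r^2)$ for $F$. The two gaskets have the same ratios and the same block sizes. Nevertheless $E\not\simeq F$, because condition (iii) fails. See Appendix \ref{app}.
\end{exam}

\noindent\textbf{Open question:} \emph{When are two members of $\cF$ Lipschitz equivalent if neither is commensurable?} Our results do not cover this case.

\medskip

The paper is arranged as follows. Section \ref{sec:cells} decomposes a needle set into cells. Section \ref{sec:match} introduces matchings and proves Theorem \ref{thm:qs}. Section \ref{sec:examples} shows that the sets in Theorems \ref{thm:gasket} and \ref{thm:cube} are needle sets. In Section \ref{sec:ideal} we construct clopen sets of prescribed measure and state the technical Theorem \ref{main}, from which Theorem \ref{thm:Lip} is deduced in Section \ref{sec:proof}. Section \ref{sec:flow} constructs the flow, and Section \ref{sec:main} proves Theorem \ref{main}.

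\section{\textbf{Cells of a needle set}}\label{sec:cells}

A constant is \emph{absolute} if it depends only on the needle sets under discussion and, later, on their IFSs, open sets and measures. The letters $c,C$ denote positive absolute constants which may change from line to line. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants, and any further dependence is shown by subscripts.

Let $X\subset\R^d$ be a needle set. Put $B(S,\rho)=\{x\in X;\ \dist(x,S)\le\rho\}$. A \emph{ball} is a set $B(x,\rho)$ with $x\in X$ and $0<\rho\le|X|$. By (N3) its diameter is at least $\rho/C_0$.

\begin{defn}
A set $A\subset X$ is \emph{$\delta$-clopen} if it is a union of $\delta$-components, that is, if $B(x,\delta)\subset A$ for all $x\in A$. For $M\ge1$, a set $A$ with $|A|>0$ is an \emph{$M$-piece} if it is $|A|/M$-clopen.
\end{defn}

The $\delta$-clopen sets form a finite algebra, which grows as $\delta$ decreases. For a $\delta$-component $V$, let $L_V$ be a connected component with $V\subset B(L_V,C_0\delta)$.

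\subsection{Tubes}
Put $C_1=5C_0^2$. For a needle $L$ and $0<\rho\le|L|$, let $\delta=\rho/C_1$, and let $U(L,\rho)$ be the union of the $\delta$-components which meet $B(L,C_0\delta)$.

\begin{lem}\label{lem:tube}
\emph{(i)} $B(L,C_0\delta)\subset U(L,\rho)\subset B(L,\rho)$.

\emph{(ii)} If $V$ is a $\delta$-component outside $U(L,\rho)$ with $\dist(V,L)\le|L|/(3C_0)$, then $|V|\le4C_0\dist(V,L)$.

\emph{(iii)} Every ball of radius $\rho$ contains a non-empty $c\rho$-clopen set.
\end{lem}

\begin{proof}
Let $V$ be a $\delta$-component with $L_V\ne L$, and put $t=\max\{\dist(V,L),C_0\delta\}$. Then $\dist(L,L_V)\le2t$. If $2C_0t<|L|$, then (N1) gives $|L_V|\le2C_0t$, so $|V|\le4C_0t$. This proves (ii). It also shows that a $\delta$-component of $U(L,\rho)$ either lies in $B(L,C_0\delta)$ or has diameter at most $4C_0^2\delta$, which proves (i). For (iii), take a needle $L\subset B(x,\rho/2)$ with $|L|\ge\rho/(2C_0)$ and use $U(L,\rho/(2C_0))$.
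\end{proof}

Let $b\ge2$ be an integer, and let $\cV_j$ be the set of intervals $[kb^{-j},(k+1)b^{-j}]$ contained in $[0,1]$. For each needle $L$ fix an affine parametrization $t\mapsto L(t)$ by $[0,1]$. Let $\pi(x)\in[0,1]$ be the parameter of the point of $L$ nearest to $x$. Put
$$
h_j=b^{-j}|L|,\qquad U_j=U_j(L)=U\Big(L,\frac{h_j}{20C_0}\Big),\qquad \delta_j=\frac{h_j}{20C_0C_1}.
$$
Thus $U_j$ is $\delta_j$-clopen and $\bigcap_jU_j=L$. We always assume $b\ge b_0$, where $b_0\ge C_1$ is an absolute integer large enough for the next two proofs. In particular $U_{j+1}\subset U_j$. Absolute constants do not depend on $b$.

\begin{lem}\label{lem:tubecell}
For $j\ge0$, the set $U_j\setminus U_{j+1}$ has a partition $\{T_v\}_{v\in\cV_j}$ such that $T_v$ is $\delta_{j+1}$-clopen, lies in $B(L(v),h_j/4)$, and contains a ball of radius $ch_j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tube}, each $\delta_{j+1}$-component $V$ of $U_j\setminus U_{j+1}$ has diameter at most $h_j/5$. Assign $V$ to one interval $v\in\cV_j$ meeting $\pi(V)$, and let $T_v$ be the union of the sets assigned to $v$. The first two properties follow.

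Let $z$ be the midpoint of $L(v)$. By (N3) and (N1), $B(z,\delta_j/2)$ contains a needle at distance at least $\delta_j/(2C_0^2)$ from $L$. A ball of radius $\delta_j/(4C_0^2)$ centered on this needle lies in $B(z,\delta_j)\subset U_j$, and it misses $U_{j+1}$ if $b_0$ is large. It is too close to $z$ to meet $T_{\tilde v}$ for $\tilde v\ne v$, so it lies in $T_v$.
\end{proof}

We call the sets $T_v$, $v\in\cV_j$, the \emph{tube cells} of $L$ of level $j$. The set $U_j$ is the disjoint union of $L$ and the tube cells of levels at least $j$.

\subsection{Outer cells}
A non-empty clopen set $A$ contains infinitely many needles by (N3), and only finitely many above any given length by (N1). List them as $L_1,L_2,\dots$ in order of non-increasing length, and put $\ell_n(A)=|L_n|$.

\begin{lem}\label{lem:rough}
If $A$ is an $M$-piece, then $|A|/(Mn)\lesssim\ell_n(A)\lesssim n^{-1/d}|A|$.
\end{lem}

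\begin{proof}
The needles $L_1,\dots,L_n$ are at mutual distance at least $\ell_n(A)/C_0$, which gives the upper bound. By (N3), $|L_1|\ge|A|/(MC_0)$. So $A$ contains $n$ disjoint balls of radius $|A|/(3nMC_0)$ centered on $L_1$. Apply (N3) to each of them.
\end{proof}

\begin{lem}\label{lem:outer}
Let $\Delta=\ell_n(A)$, suppose that $A$ is $\Delta$-clopen, and let the integers $j_1,\dots,j_n$ satisfy
\begin{equation}\label{eq:ji}
b^{-3}\Delta\le b^{-j_i}|L_i|\le b^{-1/2}\Delta .
\end{equation}
Then the tubes $U_{j_i}(L_i)$ are disjoint subsets of $A$. The rest of $A$ has a finite partition into sets, called \emph{outer cells}, each of which is $cb^{-3}\Delta$-clopen, has diameter at most $C\Delta$ and contains a ball of radius $c\Delta$. Every point of $A$ is within $11\Delta$ of an outer cell.
\end{lem}

\begin{proof}
The first assertion follows from (N1) and Lemma \ref{lem:tube}(i). The rest $A^*$ is $\delta$-clopen for $\delta=b^{-3}\Delta/(20C_0C_1)$, and it misses each $B(L_i,C_0\delta)$, $i\le n$. So for a $\delta$-component $V$ of $A^*$, the component $L_V$ lies in $A$ and differs from $L_1,\dots,L_n$. Hence $|L_V|\le\Delta$ and $|V|\le3\Delta$.

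Call a point of $A$ good if its distance to $L_1\cup\dots\cup L_n$ is at least $\Delta/(3C_0^2)$. For $x\in A$, the ball $B(x,\Delta/3)$ contains a needle of length between $\Delta/(3C_0)$ and $2\Delta/3$, and its points are good by (N1). Let $Y$ be a maximal $10\Delta$-separated set of good points. Then $A\subset B(Y,11\Delta)$. Assign each $V$ to a point of $Y$ nearest to $V$. The union of the sets assigned to $y$ lies in $B(y,14\Delta)$, and it contains $B(y,\Delta/(6C_0^2))$ if $b_0$ is large. These unions are the outer cells.
\end{proof}

\section{\textbf{Matchings and quasisymmetric equivalence}}\label{sec:match}

Let $X,X'$ be needle sets. Objects belonging to $X'$ carry a prime.

\begin{defn}[Matching]
A \emph{$Q$-matching} of non-empty clopen sets $A\subset X$, $A'\subset X'$ is a pair of partitions $\{A_a\}$ of $A$ and $\{A'_a\}$ of $A'$, with a common index set, such that:

(i) For each $a$, either $A_a$ and $A_a'$ are singletons, or both are non-empty clopen sets. In the second case $(A_a,A'_a)$ is called a \emph{child}, and the numbers $|A_a|/|A|$ and $|A'_a|/|A'|$ are at most $1/2$ and agree up to a factor $Q$.

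(ii) If $a\ne\tilde a$, $x\in A_a$, $y\in A_{\tilde a}$, $x'\in A'_a$ and $y'\in A'_{\tilde a}$, then $|x-y|/|A|$ and $|x'-y'|/|A'|$ agree up to a factor $Q$.

A family $\cR$ of pairs is \emph{closed} if there are $M,Q$ such that every pair in $\cR$ consists of $M$-pieces and has a $Q$-matching whose children are in $\cR$.
\end{defn}

\begin{lem}\label{lem:glue}
If $(X,X')$ belongs to a closed family $\cR$, then there is a quasisymmetric and bi-H\"older bijection $f:X\to X'$. If $|A|/|A'|$ is bounded above and away from zero on $\cR$, then $f$ is bi-Lipschitz.
\end{lem}

\begin{proof}
In this proof constants may depend on $M$ and $Q$. Fix a matching for each pair of $\cR$ and consider the descendants of $(X,X')$. A point $x\in X$ is either a singleton of some matching, or the intersection of an infinite nested sequence of descendants. Let $f(x)$ be the corresponding singleton or intersection in $X'$. The construction is symmetric, so $f$ is a bijection. For $x\ne y$ let $(P_{xy},P'_{xy})$ be the last descendant with $x,y\in P_{xy}$. Then
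\begin{equation}\label{eq:last}
|f(x)-f(y)|/|P'_{xy}|\asymp|x-y|/|P_{xy}|,
\end{equation}
which proves the second assertion.

Let $x,y,z$ be distinct, let $t=|x-y|/|x-z|$, and let $t'$ be the same ratio for the images. If $P_{xy}=P_{xz}$, then $t'\asymp t$. Suppose $P_{xy}\subsetneq P_{xz}$, and let $P$ be the child of $P_{xz}$ containing $P_{xy}$. Write
$$
t=t_1t_2t_3=\frac{|x-y|}{|P_{xy}|}\cdot\frac{|P_{xy}|}{|P|}\cdot\frac{|P|}{|x-z|},
$$
and likewise $t'=t_1't_2't_3'$. All factors are at most $M$, because $z\notin P$. By \eqref{eq:last} and (i), $t_1'\asymp t_1$ and $t_3'\asymp t_3$. If $P_{xy}$ is $g$ generations below $P$, then $t_2,t_2'\le2^{-g}$ and $Q^{-g}\le t'_2/t_2\le Q^g$. Hence $t_2'\le t_2^\kappa$ and $t_2\le(t_2')^\kappa$ with $\kappa=1/(1+\log_2Q)$. So $t'\lesssim t^\kappa$ and $t\lesssim(t')^\kappa$. If $P_{xz}\subsetneq P_{xy}$, the same applies to $1/t$ and $1/t'$. In all cases
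$$
t'\lesssim\max\{t^\kappa,t^{1/\kappa}\},
$$
so $f$ is quasisymmetric. Taking $z$ with $|x-z|\ge|X|/3$ gives $|f(x)-f(y)|\lesssim|x-y|^\kappa$. The same holds for $f^{-1}$ by symmetry.
\end{proof}

\begin{defn}
A \emph{$Q$-regular partition} of a clopen set $A$, of type $(j_1,\dots,j_n;t)$, consists of needles $L_1,\dots,L_n$, sets $A_{i,v}$ ($i\le n$, $v\in\cV_j$, $j\ge j_i$), and $t$ further sets called \emph{free}, such that:

(i) all members except the needles are $Q$-pieces of diameter at most $|A|/2$;

(ii) the needles and the free sets have diameter at least $|A|/Q$;

(iii) $|A_{i,v}|\ge|v||A|/Q$ and $A_{i,v}\subset B(L_i(v),Q|v||A|)$.
\end{defn}

\begin{lem}\label{lem:regular}
Let $A$ and $A'$ have $Q$-regular partitions of the same type, for the same $b$. Pair the point $L_i(\tau)$ with $L_i'(\tau)$ for $\tau\in[0,1]$, pair $A_{i,v}$ with $A'_{i,v}$, and pair the free sets in any way. The result is a $Q^*$-matching, where $Q^*$ depends only on $Q$.
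\end{lem}

\begin{proof}
Condition (i) holds since $|A_{i,v}|\asymp_Q|v||A|$. Let $x,y$ lie in different members. If one of these is free, then $|x-y|\asymp_Q|A|$. Otherwise let $x\in A_{i,v}$ and $y\in A_{k,w}$, where the point $L_i(\tau)$ is regarded as $A_{i,v}$ with $v=\{\tau\}$. The members which are not points are $Q$-pieces, so $|x-y|\gtrsim_Q(|v|+|w|)|A|$. Also $|x-y|$ differs from $\dist(L_i(v),L_k(w))$ by at most $(Q+1)(|v|+|w|)|A|$. Therefore
$$
|x-y|\asymp_Q(|v|+|w|)|A|+\dist(L_i(v),L_k(w)).
$$
So $|x-y|/|A|$ is comparable to $|v|+|w|+\dist(v,w)$ if $i=k$, and by (N1) to $1$ if $i\ne k$. The same holds in $A'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:qs}}]
Take $b=b_0$. By repeated use of Lemma \ref{lem:tube}(iii), an outer cell $P_0$ contains non-empty sets $P_0\supsetneq P_1\supsetneq\cdots$ such that $P_k$ is $c^{k+1}\Delta$-clopen and $|P_k|\lesssim c^k\Delta$, for one fixed $c$. So for any $k$ it splits into the $k+1$ sets $P_0\setminus P_1,\dots,P_{k-1}\setminus P_k,P_k$. Fix an absolute $M$ such that all these sets, and all tube cells, are $M$-pieces. We show that the family of all pairs of $M$-pieces is closed.

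By Lemma \ref{lem:rough} we can fix $n$ so large that Lemma \ref{lem:outer} applies to every $M$-piece $A$ of $X$ or $X'$, and all resulting cells have diameter at most $|A|/2$. Then $\ell_n(A)\asymp|A|$, so the integers $j_i$ and the number of outer cells are bounded.

Given $M$-pieces $A$ and $A'$, declare free all outer cells, and all tube cells in the $i$-th tubes of level less than $\max\{j_i,j'_i\}$. On the side with fewer free sets, split one outer cell as above so that the numbers agree. We obtain $Q$-regular partitions of the same type with $Q$ absolute. Lemmas \ref{lem:regular} and \ref{lem:glue} complete the proof.
\end{proof}

\section{\textbf{Fractal gaskets and fractal cubes}}\label{sec:examples}

For a word $w=w_1\cdots w_k$ write $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_k}$ and $r_w=r_{w_1}\cdots r_{w_k}$, and call $K_w=\varphi_w(K)$ a \emph{cylinder}. For $0<\delta<1$ let $\cW_\delta$ be the set of words with $r_w\le\delta<r_{w_1\cdots w_{k-1}}$.

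\subsection{Fractal gaskets}
Put $\triangle_w=\varphi_w(\triangle)$. The next lemma is a variant of the sharp separation condition of \cite{ZY,HWYZ}.

\begin{lem}\label{lem:contact}
For a fractal gasket $K$ there is $C$ with the following property. Let $w,\tilde w\in\cW_\delta$ be distinct, $x\in K_w$, $y\in K_{\tilde w}$ and $|x-y|\le\delta/C^2$. Then $\triangle_w$ and $\triangle_{\tilde w}$ have a common vertex $z\in K_w\cap K_{\tilde w}$, and $|x-z|,|y-z|\le C|x-y|$.
\end{lem}

\begin{proof}
Write $w=ui\cdots$ and $\tilde w=uj\cdots$ with $i\ne j$. Since $r_u>\delta$, for large $C$ the sets $K_{ui}$ and $K_{uj}$ must meet. They do so at a common vertex $z$ of $\triangle_{ui}$ and $\triangle_{uj}$. These triangles are separated by a positive angle at $z$, so $|x-z|,|y-z|\le C|x-y|\le\delta/C$.

Let $\tilde u$ be the longest prefix of $w$ with $z\in K_{\tilde u}$. Then $z$ is a vertex of $\triangle_{\tilde u}\subset\triangle_{ui}$. If $\tilde u\ne w$, then $|x-z|\ge cr_{\tilde u}>c\delta$, where $c$ is the least positive distance between a vertex of $\triangle$ and one of $K_1,\dots,K_N$. This is impossible for large $C$. The same argument applies to $\tilde w$.
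\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gasket}}]
A gasket satisfies the OSC with the interior of $\triangle$. In view of Theorems \ref{thm:qs} and \ref{thm:Lip}, we only have to show that $K\in\cF$ is a needle set.

Let $J_0$ be the $\alpha\beta$-block, and for a block $J$ put $S_J=\bigcup_{i\in J}\varphi_i([0,1])$. Let $\cL$ consist of $[0,1]$ and the segments $\varphi_u(S_J)$, where $J\ne J_0$ and $u$ is any word, possibly empty. All of them lie in $K$. The segments $S_J$ are pairwise disjoint, and for $J\ne J_0$ the segment $\varphi_u(S_J)$ lies in $\triangle_u$, strictly above its base and below its top. Since triangles of the same order meet only in common vertices, the members of $\cL$ are pairwise disjoint. The base of each $\triangle_w$ lies in one of them, as is seen by deleting from the end of $w$ the letters in $J_0$. For $z\in K$, let $[z]$ be the member of $\cL$ containing $z$, or $\{z\}$ if there is none.

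By the definition of $\cF$, $K$ is a disjoint union of compact sets $K^-$ and $K^+$ with $[0,1]\subset K^-$ and $\omega_\gamma\notin K^-$. We take $K^+=\emptyset$ if $\omega_\gamma\notin K$. Fix $\delta\in(0,1)$. For $w\in\cW_\delta$ give the part $\varphi_w(K^-)$ the label $[\varphi_w(\omega_\alpha)]$, and give the part $\varphi_w(K^+)$, if non-empty, the label $[\varphi_w(\omega_\gamma)]$. Each part lies within $\delta$ of its label.

We claim that, for small $c$, two parts at distance at most $c\delta$ have the same label. The two parts of one cylinder are at distance $\gtrsim\delta$. For parts of different cylinders, the common vertex $z$ of Lemma \ref{lem:contact} therefore lies in both parts, and both labels equal $[z]$. This proves the claim.

Let $L,\tilde L\in\cL$ be distinct and take $\delta=\frac12\min\{|L|,|\tilde L|\}$. Each of the two segments is a union of bases of triangles $\triangle_w$ with $w\in\cW_\delta$, so it is covered by parts having it as label. Thus $\dist(L,\tilde L)>c\delta$, and $\cL$ satisfies (N1).

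The claim also shows that every $c\delta$-component lies within $\delta$ of one label. In particular, for all small $\delta$, a non-trivial component $Z$ of $K$ lies within $\delta$ of a member of $\cL$ of length at least $|Z|/2$. There are finitely many such members, so $Z\in\cL$. Hence $\cL$ is the set of non-trivial components, and (N1) and (N2) hold. Finally, there is a block $J\ne J_0$ because $K\ne[0,1]$, and each $K_w$ contains the needle $\varphi_w(S_J)$. This gives (N3).
\end{proof}

\begin{remark}\label{rem:td}
The question of \cite{HWYZ} may also be read without assuming an $\alpha\beta$-block, and the answer is again positive. Suppose that there is no such block, that $\omega_\alpha,\omega_\beta\in K^-$, and that $\omega_\gamma\notin K^-$. Label $\varphi_i(K^-)$ by the block of $i$. Label $\varphi_i(K^+)$ by the block having $\varphi_i(\omega_\gamma)$ as a base vertex, or by that point if there is no such block. Intersecting parts have equal labels, so a clopen set separates $\omega_\alpha$ from $\omega_\beta$. Thus $K$ splits into clopen sets each containing exactly one vertex of $\triangle$. The argument above, with vertices as labels, shows that all $c\delta$-components have diameter at most $2\delta$. So $K$ is uniformly disconnected, and the results of \cite{DS,XX} apply.
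\end{remark}

\subsection{Fractal cubes}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cube}}]
For $k\ge0$ write $m^kK=K+\mathcal D_k$ with $\mathcal D_k\subset\Z^d$. For $z\in\mathcal D_k$, the \emph{patch} at $z$ is the union of the sets $K+\tilde z$ with $\tilde z\in\mathcal D_k$ and $\tilde z-z\in\{-1,0,1\}^d$. It contains every point of $m^kK$ at distance less than $1$ from $K+z$. Up to translation there are finitely many patches.

A patch is similar to a subset of $K$, so it has finitely many components of length at least $1/2$. Let $\eps_1\in(0,1/4)$ be smaller than the distance between any two of them, in any patch. Then two components of $m^kK$ of length at least $1$ are at distance at least $\eps_1$, since otherwise one patch would contain two subsegments of length $1/2$ contradicting this choice. As $k$ is arbitrary, (N1) follows, with some constant $C_0$.

Let $\eta=1/(20C_0)$. In a compact set, a Hausdorff limit of $\eps$-components with $\eps\to0$ is connected. So there is $\eps_2\in(0,\eta)$ such that every $\eps_2$-component of a patch lies within $\eta$ of one component of that patch. Let $V$ be an $\eps_2$-component of $m^kK$ with $|V|>2$. From any $x\in V$ there is an $\eps_2$-chain which reaches distance $1/2$ from $x$ inside one patch. Hence $x$ is within $\eta$ of a component $L_x$ of $m^kK$ with $|L_x|\ge1/4$. If $|x-y|\le\eps_2$, then $\dist(L_x,L_y)\le3\eta$, and so $L_x=L_y$ by (N1). Thus every $\eps_2$-component of $m^kK$ lies within distance $2$ of one component. As $k$ is arbitrary, (N2) follows, with a larger constant.

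Since $K$ contains a segment and is not contained in a line, it contains two parallel segments on different lines. So each $K_w$ meets two distinct components of length $\gtrsim r_w$. By (N1) one of them has length $\lesssim r_w$. This gives (N3).

Finally let $d=2$ and $N<2m$, and suppose that infinitely many components are longer than $\eps$. After exchanging the coordinates if necessary, the projections of infinitely many of them to the first axis contain the same $m$-adic interval, say of length $m^{-k}$. Then every column contains a digit, since otherwise the projection of $K$ is nowhere dense. Hence some column contains exactly one digit. So for each $l$ there is an open subinterval over which $K$ is covered by at most $N^k$ squares of side $m^{-k-l}$. For large $l$ this is impossible, because any $N^k+1$ of our components are at positive mutual distance.
\end{proof}

\section{\textbf{Clopen sets of prescribed measure}}\label{sec:ideal}

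Let $K$ be a self-similar needle set with the OSC, scaled so that $|K|=1$. We use the standard facts (see \cite{Hut}) that $0<\mathcal H^s(K)<\infty$, that $\mu(\varphi_w(S))=r_w^s\mu(S)$ for Borel sets $S\subset K$, that distinct cylinders from $\cW_\delta$ meet in null sets, and that $\mu(B(x,\rho))\asymp\rho^s$. Consequently a ball of radius $\rho$ contains $\gtrsim(\rho/\tilde\rho)^s$ disjoint balls of any given radius $\tilde\rho\le\rho$, and $\mu(A)\asymp_M|A|^s$ for $M$-pieces.

Non-empty interior sets exist by Lemma \ref{lem:tube}(iii). Since $K\subset\overline O$, we have $K\cap\varphi_w(O)\subset K_w$. So if $P$ is $\delta$-clopen and $\dist(P,\R^d\setminus O)>\delta$, then $\varphi_w(P)$ is interior and $r_w\delta$-clopen. In particular, the set in Lemma \ref{lem:tube}(iii) can be taken interior.

\begin{lem}\label{lem:small}
\emph{(i)} We have $s>1$. In particular needles are $\mu$-null.

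\emph{(ii)} Given $M$ and $\eta>0$, there is $\eps>0$ such that for every $M$-piece $A$ and $\delta\le\eps|A|$, each $\delta$-component of $A$ has measure at most $\eta\mu(A)$, and the non-interior ones have total measure at most $\eta\mu(A)$.
\end{lem}

\begin{proof}
(i) For small $\rho$ there are $\gtrsim1/\rho$ disjoint balls of radius $\rho$ centered on a fixed needle. Each contains a needle of length between $\rho/C_0$ and $2\rho$. Summing over a rapidly decreasing sequence of radii gives $\mathcal H^1(K)=\infty$.

(ii) By (N2), a $\delta$-component of $A$ is covered by $\lesssim|A|/\delta$ balls of radius $C\delta$. So its measure is $\lesssim|A|\delta^{s-1}$. For $\delta\le|A|/M$ let $Z_\delta$ be the union of the non-interior $\delta$-components of $A$. A maximal $3\delta$-separated subset of $Z_\delta$ yields $\gtrsim\mu(Z_\delta)\delta^{-s}$ disjoint balls of radius $\delta$ in $Z_\delta$. Each contains a non-empty interior $c\delta$-clopen set, which has measure $\gtrsim\delta^s$ and misses $Z_{c\delta}\subset Z_\delta$. Hence $\mu(Z_{c\delta})\le(1-1/C)\mu(Z_\delta)$, and we iterate.
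\end{proof}

\subsection{The ideal}
In this subsection and the next, $K$ is commensurable, and we write $r,p,I$ for $r_K,p_K,I_K$. The following algebraic facts parallel those used by Xi and Xiong \cite{XX} for totally disconnected sets. We include the proof.

\begin{lem}\label{lem:ideal}
\emph{(i)} We have $pI=I$, and $I$ has finite index in $\Z[p]$. For every non-empty interior set $A$, the measures of the clopen subsets of $A$ generate $I$ as an additive group.

\emph{(ii)} There are non-empty interior sets $P_1,\dots,P_q$ and an integer $k_*$ such that each positive $u\in I$ is, for all large $l$, a finite sum of numbers $p^k\mu(P_i)$ with $l\le k<l+k_*$.
\end{lem}

\begin{proof}
(i) A clopen set is a finite union of cylinders from some $\cW_\delta$, so its measure is in $\Z[p]$. Let $G$ be the group generated by the measures of interior sets. Then $p^{k_i}G\subset G$ for each $i$, and hence $p^lG\subset G$ for all large $l$. The identity
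\begin{equation}\label{eq:moran}
p^l=\sum_{i=1}^Np^{l+k_i}
\end{equation}
extends this to all $l\in\Z$ by downward induction. So $G=I$ and $pI=I$. The set $A$ contains a cylinder $K_w$, so the group generated by its clopen subsets contains $r_w^sI=I$.

By \eqref{eq:moran}, $p$ is algebraic and is a unit of $\Z[p]$. So the non-zero ideal $I$ contains a positive integer $g$. The quotient $\Z[p]/g\Z[p]$ is finite, because $\Z[p]$ is a torsion-free abelian group of finite rank.

(ii) The ring $\Z[p]$ is Noetherian, so finitely many numbers $\mu(P_1),\dots,\mu(P_q)$ generate $I$. Write $u=\sum a_i\mu(P_i)$ with $a_i\in\Z[p]$. For $i\ge2$ and $t\in\Z[p]$ we may add $t\mu(P_1)$ to $a_i$ and subtract $t\mu(P_i)$ from $a_1$. Since $\Z[p]$ is dense in $\R$, we can make $a_2,\dots,a_q$ positive and so small that $a_1>0$ too.

Let $k_*=\max k_i$ and $0<a\in\Z[p]$. By \eqref{eq:moran}, for all large $l$ we can write $a=\mathbf n_l\cdot(p^l,\dots,p^{l+k_*-1})$ with integer vectors satisfying $\mathbf n_{l+1}=\mathsf T\mathbf n_l$. Here $\mathsf T$ is the non-negative matrix which eliminates $p^l$ by \eqref{eq:moran}. It is primitive since $\gcd(k_i)=1$, and $(1,p,\dots,p^{k_*-1})$ is a positive left eigenvector with eigenvalue $1/p$. By the Perron--Frobenius theorem, $p^l\mathbf n_l$ tends to $a$ times a positive vector. So $\mathbf n_l$ is positive for large $l$. Apply this to each $a_i$.
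\end{proof}

A set of reals is \emph{$p$-finite} if it is contained in $\{p^ku;\ k\in\Z,\ u\in\Lambda_0\}$ for a finite set $\Lambda_0$. We shall use the following two observations without further comment.

First, signed sums of boundedly many elements of a $p$-finite set, in which the non-zero terms have bounded ratios, form a $p$-finite set. Second, an $M$-piece $A$ is a union of $\lesssim_M1$ cylinders from $\cW_{|A|/(2M)}$. Hence for each $M$ the measures of the $M$-pieces form a $p$-finite set.

\subsection{Round sets}

\begin{defn}[Round set]
A non-empty clopen set $A$ is \emph{$R$-round} if it contains a ball of radius $\mu(A)^{1/s}/R$ and is the union of two sets of diameter at most $R\mu(A)^{1/s}$.
\end{defn}

An $M$-piece is $R$-round with $R$ depending only on $M$. The converse fails: the two sets may be far apart, and $A$ may come very close to its complement. This is why we shall be able to keep $R$ absolute in constructions which make $M$ large.

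\begin{lem}\label{lem:chip}
There is an absolute $C_2$ with the following property. For every $p$-finite set $\Lambda\subset I\cap(0,\infty)$ there is $M$ such that, for $u\in\Lambda$, every ball of radius $C_2u^{1/s}$ contains an interior $2C_2$-round $M$-piece of measure $u$.
\end{lem}

\begin{proof}
Since $\gcd(k_i)=1$, a ball of radius $Cr^l$ contains a cylinder of ratio exactly $r^k$ for each $k\ge l$. Choose $l_0$ with $p^{l_0}\mu(P_1)<u\le p^{l_0-1}\mu(P_1)$. Write $u-p^{l_0}\mu(P_1)$ as in Lemma \ref{lem:ideal}(ii), with $l\ge l_0$. The number of terms is $\lesssim up^{-l}$. Multiplying $u$ by a power of $p$ only shifts the exponents, so we can keep $l-l_0$ bounded on $\Lambda$.

A ball of radius $C_2u^{1/s}$ contains two disjoint balls of radius $cC_2u^{1/s}$. If $C_2$ is large, the first contains a set $\varphi_w(P_1)$ with $r_w=r^{l_0}$, and the second contains as many disjoint balls of radius $Cr^l$ as there are terms. For each term $p^k\mu(P_i)$, place a set $\varphi_w(P_i)$ with $r_w=r^k$ in its own ball. The union of all these sets is interior and $cr^l$-clopen, and it has measure $u$. The first of them contains a ball of radius $cu^{1/s}$.
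\end{proof}

We call a set given by Lemma \ref{lem:chip} a \emph{chip}.

\begin{lem}\label{lem:cut}
Let $\Lambda\subset I\cap(0,\infty)$ be $p$-finite, and let $D$ be an interior $R$-round $M$-piece. Suppose $\mu(D)=u_1+\dots+u_h$ with $u_i\in\Lambda$ and $h\le R$. Then $D$ has a partition into $R^*$-round $M^*$-pieces of measures $u_1,\dots,u_h$, where $R^*$ depends only on $R$, and $M^*$ only on $R,M,\Lambda$.
\end{lem}

\begin{proof}
Let $u_h$ be the largest term. By Lemma \ref{lem:tube}(iii), $D$ contains disjoint non-empty $\eps\mu(D)^{1/s}$-clopen sets $S_1,\dots,S_h$ of total measure at most $\mu(D)/R\le u_h$, where $\eps$ depends only on $R$. Each has room for a chip of measure up to $\sigma=(\eps/C_2)^s\mu(D)$. By Lemma \ref{lem:small}, choose $\delta\asymp_{R,M}|D|$ such that $D$ and the $S_i$ are $\delta$-clopen and every $\delta$-component of $D$ has measure at most $\sigma/2$.

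For $i=1,\dots,h-1$ in turn, collect unused $\delta$-components of $D\setminus\bigcup_kS_k$, one at a time, until their total measure falls short of $u_i$ by at most $\sigma$. The supply suffices since $\mu(D\setminus\bigcup_kS_k)\ge u_1+\dots+u_{h-1}$. The shortfall is $u_i$ if $u_i\le\sigma$, and otherwise it lies in $(\sigma/2,\sigma]$. It belongs to a $p$-finite subset of $I$ determined by $R,M,\Lambda$. Add a chip of this measure inside $S_i$, and call the result $D_i$. Let $D_h\supset S_h$ be what remains.

Each $D_i$ is either a chip, or a subset of $D$ which contains a ball of radius $\gtrsim_R\mu(D)^{1/s}$ and is $\tilde\delta$-clopen with $\tilde\delta\gtrsim_{R,M,\Lambda}|D|$. The lemma follows.
\end{proof}

\subsection{Matchings which respect measure}
Let $E,F$ satisfy (i)--(iii) of Theorem \ref{thm:Lip}. Let $\mu$ be the measure on $E$. Let $\mu'$ be any constant multiple of the measure on $F$ for which the measures of the interior sets generate the same group $I$ on both sides; one exists by (iii). The preceding lemmas hold for $\mu'$ with other absolute constants. By (i) and (ii), $p_E$ and $p_F$ have a common power, so $p_E$-finite and $p_F$-finite mean the same. Put $p=p_E$. The main work of the paper lies in the next theorem.

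\begin{thm}\label{main}
There is an absolute $R_0$, and there are functions $M_0(R)$ and $Q(R,M)$, with the following property. Let $A\subset E$ and $A'\subset F$ be $R$-round $M$-pieces with $1/2\le\mu(A)/\mu'(A')\le2$. Then they have a $Q(R,M)$-matching in which every child $(P,P')$ consists of $R_0$-round $M_0(R)$-pieces with
$$
R_0^{-1}\le\mu(P)/\mu'(P')\le R_0.
$$
If $A,A'$ are interior and $\mu(A)=\mu'(A')$, we can arrange that $\mu(P)=\mu'(P')$ for every child.
\end{thm}

It is essential that $R_0$ does not depend on $R$, and that $M_0$ does not depend on $M$. The proof is given in Sections \ref{sec:flow} and \ref{sec:main}.

\section{\textbf{Proof of Theorem \ref{thm:Lip}}}\label{sec:proof}

\begin{proof}[\textbf{Proof of sufficiency}]
We construct a closed family which contains $(E,F)$ and on which $\mu(A)/\mu'(A')$ is bounded above and below. The same is then true of $|A|/|A'|$, and Lemma \ref{lem:glue} applies.

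\medskip
\textit{Step 1. Interior pairs.} Fix $k\in\Z$ and $M$. We claim that the pairs of interior $M$-pieces with $\mu(A)=p^k\mu'(A')$ belong to a closed family on which this equation holds. Since $p^kI=I$, Theorem \ref{main} applies to $\mu$ and $p^k\mu'$. For these measures, choose $R\ge R_0$ such that all $M$-pieces are $R$-round. The pairs of interior $R$-round $\max\{M,M_0(R)\}$-pieces satisfying the equation form the required family.

\medskip
\textit{Step 2. Trimming.} Return to $\mu$ and $\mu'$. Fix $R_1\ge R_0$ such that $E,F$ are $R_1$-round and their measures agree up to a factor $R_1$. Let $\cR(M)$ be the family of pairs of $R_1$-round $M$-pieces whose measures agree up to a factor $R_1$.

Let $(A,A')\in\cR(M)$, put $m=\mu'(A')$, and suppose $\mu(A)>2m$. By Lemma \ref{lem:tube}(iii), $A$ contains a non-empty $\eps m^{1/s}$-clopen set $S$ with $\mu(S)\le m/4$, where $\eps$ depends only on $R_1$. By Lemma \ref{lem:small} choose $\delta\asymp_{R_1,M}|A|$ such that $A$ and $S$ are $\delta$-clopen, each $\delta$-component of $A$ has measure at most $m/4$, and the non-interior ones have total measure at most $m/4$. Remove interior $\delta$-components of $A\setminus S$, one at a time, until the remaining set $A_1$ has measure at most $m$. Then $S\subset A_1$ and $\mu(A_1)\ge3m/4$. The set $A_0=A\setminus A_1$ is interior, and $m\le\mu(A_0)\le R_1m$.

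Fix $k$, depending only on $R_1$, so large that a chip $A_0'$ of measure $p^k\mu(A_0)\le m/2$ can be placed in $A'$ in such a way that $A_1'=A'\setminus A_0'$ still contains a ball of radius $\gtrsim_{R_1}m^{1/s}$. Then $1/2\le\mu(A_1)/\mu'(A_1')\le2$, and $A_1,A_1'$ are $R_2$-round with $R_2\ge R_1$ depending only on $R_1$. The four sets $A_0,A_1,A_0',A_1'$ are $M_1$-pieces of diameter $\asymp_{R_1,M}|A|$, where $M_1$ depends only on $R_1$ and $M$.

If $\mu'(A')>2\mu(A)$, we do the same with the two sides exchanged. In the remaining case we put $(A_1,A_1')=(A,A')$.

\medskip
\textit{Step 3. The closed family.} Since $R_2$ does not depend on $M$, we may take $M=M_0(R_2)$. By Theorem \ref{main}, $(A_1,A_1')$ has a matching with children in $\cR(M)$. The pair $(A_0,A_0')$, when present, lies in one of the two closed families given by Step 1 for $\pm k$ and $M_1$, and it has a matching with children there. The diameters of $A_0,A_1$ and the distance between them are comparable to $|A|$, and likewise in $A'$. So the union of the two matchings is a $Q$-matching of $(A,A')$ with a uniform $Q$. Therefore the union of $\cR(M)$ and these two families is closed. It contains $(E,F)$.
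\end{proof}

The converse follows the measure-linearity method of Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}, as in \cite{XX}.

\begin{proof}[\textbf{Proof of necessity}]
Let $f:E\to F$ be bi-Lipschitz. Then (i) holds. Let $\mu,\mu'$ be the normalized Hausdorff measures and let $p=p_E$. The measure $\nu=\mu\circ f^{-1}$ has a density with respect to $\mu'$ which is bounded above and below.

Let $\{\varphi'_i\}$ be the IFS of $F$, with ratios $r_i'$, and fix a non-empty interior set $P\subset F$. The sets $f^{-1}(\varphi'_w(P))$ are $M$-pieces for one $M$. So all quotients of the numbers $\nu(\varphi'_w(P))$ lie in one $p$-finite set $\Lambda\subset(0,\infty)$, which is closed in $(0,\infty)$. Let $F_{w^{(n)}}$ be cylinders shrinking to a Lebesgue point of the density. Since $\mu'(B(x,\rho))\asymp\rho^s$, for every fixed word $u$ we have
$$
\nu(\varphi'_{w^{(n)}u}(P))\big/\nu(\varphi'_{w^{(n)}}(P))\longrightarrow(r'_u)^s .
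$$
Hence all positive powers of $(r_i')^s$ lie in $\Lambda$, and two of them differ by a power of $p$. Thus $\log r_i'/\log r_E\in\mathbb Q$ for each $i$, which gives (ii).

By Section \ref{sec:cells} with $b=b_0$, there is $M$ such that every clopen subset of $E$ is, apart from finitely many needles, a countable disjoint union of $M$-pieces. On the $M$-pieces, the quotient $\mu'(f(A))/\mu(A)$ takes values in a $p$-finite set and is bounded above and below. So it takes finitely many values. Let its maximum $a$ be attained at $A$. Needles are null, so $\mu'(f(S))\le a\mu(S)$ for all clopen $S$. Applying this to $S$ and $A\setminus S$, we get equality for all clopen $S\subset A$. Every non-empty clopen set contains a non-empty interior set, so after shrinking $A$ we may assume that $A$ and $f(A)$ are interior. Lemma \ref{lem:ideal}(i) now gives $I_F=aI_E$, which is (iii).
\end{proof}

For uniform ratios we have $p_E=1/N_E$ and $p_F=1/N_F$, and (i) and (ii) together are equivalent to \eqref{eq:uniform}. In that case $\Z[1/N_E]=\Z[1/N_F]$ is a principal ideal domain, so (iii) is automatic. This proves the last assertion of Theorem \ref{thm:Lip}.

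\section{\textbf{A flow along a needle}}\label{sec:flow}

For $j_0\ge0$, let $\Gamma(j_0)$ be the directed graph with vertex set $\bigcup_{j\ge j_0}\cV_j$ and the following edges. Each $v\in\cV_j$ receives one \emph{vertical edge}, said to be of level $j$. For $j>j_0$ it comes from the interval of $\cV_{j-1}$ containing $v$. For $j=j_0$ it has no initial vertex and is called a \emph{root edge}. Each $v\in\cV_j$ also sends a \emph{horizontal edge}, said to be of level $j+1$, to its right neighbor in $\cV_j$, if there is one. Thus at most $b+1$ edges leave $v$, and all have level $j+1$.

Let $K$ be a commensurable self-similar needle set with the OSC, and let $L$ be a needle. We use the notation of Lemma \ref{lem:tubecell}, and define $k(j)\in\Z$ by $p^{k(j)+1}<h_j^s\le p^{k(j)}$.

\begin{lem}\label{lem:flow}
Suppose that $U_{j_0}(L)$ is interior. There is a function $\phi$ on the edges of $\Gamma(j_0)$, with values in $I$, such that for every vertex $v$
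\begin{equation}\label{eq:div}
\mu(T_v)=\sum_{e\text{ enters }v}\phi(e)-\sum_{e\text{ leaves }v}\phi(e).
\end{equation}
If $e$ has level $j$, then $|\phi(e)|\lesssim h_j^s$ and $\phi(e)\in p^{k(j)}\Lambda_b$, where $\Lambda_b$ is a finite set depending only on $b$.
\end{lem}

\begin{proof}
Let $j\ge j_0$ and let $t$ be an endpoint of an interval of $\cV_j$. Let $Y_j(t)$ be the union of the cells $T_v$ with $v\in\cV_j$ and $v\subset[0,t]$. For $t>0$ let $Z_j(t)$ be the union of the cylinders $K_w\subset U_{j+1}$ with $w\in\cW_{\delta_{j+1}}$ and $\pi(K_w)\subset[0,t]$, and let $Z_j(0)=\emptyset$. Put $W_j(t)=Y_j(t)\cup Z_j(t)$. Then $W_j(0)=\emptyset$ and $W_j(1)=U_j$. By Lemma \ref{lem:tubecell} and the size of the cylinders,

(a) $W_j(t)$ agrees with $U_j\cap\{\pi\le t\}$ outside $B(L(t),h_j)$;

(b) $Z_j(t)$ agrees with $U_{j+1}\cap\{\pi\le t\}$ outside $B(L(t),h_{j+1})$.

The set $W_j(t)$ need not be clopen, so its measure, which lies in $\Z[p]$, need not lie in $I$. Fix a finite set $\Lambda_0\ni0$ of representatives of $\Z[p]/I$. Since $p$ is a unit, there is a unique $\eps_j(t)\in p^{k(j+1)}\Lambda_0$ with
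$$
\Phi_j(t):=\mu(W_j(t))+\eps_j(t)\in I .
$$
We have $\eps_j(0)=\eps_j(1)=0$, because $U_j$ is interior. Put
$$
\Psi_j(t)=\Phi_j(t)-\mu(Y_j(t))-\Phi_{j+1}(t)\in I.
$$
Then $\Psi_j(0)=\Psi_j(1)=0$.

Let $v=[t_1,t_2]\in\cV_j$. Give the vertical edge entering $v$ the value $\Phi_j(t_2)-\Phi_j(t_1)$, and the horizontal edge leaving $v$ the value $\Psi_j(t_2)$. The right side of \eqref{eq:div} is then
$$
\Phi_j(t_2)-\Phi_j(t_1)+\Psi_j(t_1)-\Psi_j(t_2)-\Phi_{j+1}(t_2)+\Phi_{j+1}(t_1),
$$
which equals $\mu(Y_j(t_2))-\mu(Y_j(t_1))=\mu(T_v)$.

The sets $W_j(t_1)$ and $W_j(t_2)$ are unions of cylinders from $\cW_{\delta_{j+1}}$, and by (a) they agree outside a set of diameter $\lesssim h_j$. So the difference of their measures is $\lesssim h_j^s$ in absolute value, and it is a signed sum of $\lesssim_b1$ powers of $p$, each $\asymp_bh_j^s$. This proves the last assertion for vertical edges. For horizontal edges, we have
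$$
\Psi_j(t)=\mu(Z_j(t))-\mu(W_{j+1}(t))+\eps_j(t)-\eps_{j+1}(t).
$$
The two sets here are unions of cylinders from $\cW_{\delta_{j+2}}$, and by (a) and (b) they agree outside $B(L(t),h_{j+1})$. The same argument applies, with $j+1$ in place of $j$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}\label{sec:main}

We first show that roundness controls the lengths of all needles in a set.

\begin{lem}\label{lem:length}
Let $A$ be an $R$-round $M$-piece. Then

\emph{(i)} $\ell_n(A)\asymp_R(\mu(A)/n)^{1/s}$ for all $n\ge1$;

\emph{(ii)} $\ell_n(A)\asymp(\mu(A)/n)^{1/s}$, with absolute constants, for all $n\ge n_0(M)$.
\end{lem}

\begin{proof}
By (N1) there are $n$ disjoint balls of radius $\ell_n(A)/(3C_0)$ centered in $A$. Since $\ell_n(A)\le2R\mu(A)^{1/s}$, they are covered by two sets of diameter $\lesssim R\mu(A)^{1/s}$. Comparing measures gives the upper bound in (i). For $n\ge n_0(M)$ the balls lie in $A$ by Lemma \ref{lem:rough}, which gives the upper bound in (ii).

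By (N3), for the lower bounds it suffices to find $n$ disjoint balls of suitable radius in $A$. For (i), take them inside the ball of radius $\mu(A)^{1/s}/R$. For (ii), note that for $\rho\le|A|/M$ a maximal $3\rho$-separated subset of $A$ gives $\gtrsim\mu(A)\rho^{-s}$ disjoint balls of radius $\rho$ in $A$, and take $\rho=c(\mu(A)/n)^{1/s}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We speak of the \emph{exact case} when $A,A'$ are interior and $\mu(A)=\mu'(A')$. The base $b$ will be large and depend only on $R$. The number $n\ge n_0(M)$ will be large and depend only on $M$. Every construction described for $A$ is also carried out for $A'$.

\medskip
\textit{Step 1. The cells.} Let $L_i$ and $L_i'$, $1\le i\le n$, be the longest needles of $A$ and $A'$, in order. Put
$$
\Delta=\ell_n(A),\qquad\lambda_{i,j}=b^{-j}\max\{|L_i|,|L_i'|\}.
$$
By Lemma \ref{lem:length},
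\begin{equation}\label{eq:compare}
\ell_n(A')\asymp\Delta,\qquad b^{-j}|L_i|\asymp_R\lambda_{i,j}\asymp_Rb^{-j}|L'_i|.
\end{equation}
Choose $j_i$ with $b^{-2}\Delta<\lambda_{i,j_i}\le b^{-1}\Delta$. For large $b$, the integers $j_i$ satisfy \eqref{eq:ji} both for $A$ and for $A'$. For large $n$, Lemmas \ref{lem:rough} and \ref{lem:outer} therefore divide $A$ into the needles $L_i$, their tube cells $T_{i,v}$ indexed by the vertices of $\Gamma_i=\Gamma(j_i)$, and outer cells. The graphs $\Gamma_i$ are the same on both sides.

\medskip
\textit{Step 2. The chips.} In the exact case let $\phi$ and $\phi'$ be the flows on $\Gamma_i$ given by Lemma \ref{lem:flow} for $L_i$ and $L_i'$. Otherwise let $\phi=\phi'=0$. Fix a positive $u_0\in I$ once and for all. Choose numbers $\theta_{i,j}\asymp\lambda_{i,j}^s$, of the form $p^ku_0$, such that $|\phi(e)|,|\phi'(e)|\le\theta_{i,j}/2$ for all edges $e$ of $\Gamma_i$ of level $j$. For these edges write $\theta(e)=\theta_{i,j}$. The numbers $\theta(e)-\phi(e)$ and $\theta(e)-\phi'(e)$ are $\asymp\lambda_{i,j}^s$, and they lie in a $p$-finite subset of $I$ which depends only on $R$ and $b$.

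For each edge $e$ of $\Gamma_i$ we choose a chip $H_e$ of measure $\theta(e)-\phi(e)$. If $e$ leaves $v$, we take it inside $T_{i,v}$. If $e$ is the root edge entering $v$, we take it inside an outer cell at distance $\lesssim\Delta$ from $L_i(v)$. By Lemma \ref{lem:chip}, a chip for an edge of level $j$ needs a ball of radius $C\lambda_{i,j}$. We claim that for large $b$ the chips can be taken disjoint, and such that each outer cell keeps a ball of radius $c\Delta$ free of chips.

A tube cell of level $j$ must supply at most $b+1$ chips. By Lemma \ref{lem:tubecell} and \eqref{eq:compare}, it contains $\gtrsim_Rb^s$ disjoint balls of radius $C\lambda_{i,j+1}$. This is enough, since $s>1$.

An outer cell serves $\lesssim1$ of the needles $L_i$, because these are at mutual distance $\gtrsim\Delta$. Take disjoint balls of radius $c\Delta$ in the cell, one for each needle it serves and one to keep free. The needle $L_i$ requires $\lesssim_R\Delta/\lambda_{i,j_i}$ chips from the cell, and its ball has room for $\gtrsim(\Delta/\lambda_{i,j_i})^s$ of them. Since $\Delta/\lambda_{i,j_i}\ge b$, this is again enough. The claim is proved, and we now fix $b=b(R)$.

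\medskip
\textit{Step 3. The sets along the needles.} Hand each chip over to the terminal vertex of its edge, that is, put
$$
A_{i,v}=\Big(T_{i,v}\setminus\bigcup_{e\text{ leaves }v}H_e\Big)\cup\bigcup_{e\text{ enters }v}H_e .
$$
Let $v\in\cV_j$. The set $A_{i,v}$ consists of two parts. One is the chip of the vertical edge entering $v$, which has diameter $\lesssim\lambda_{i,j}$ and contains a ball of radius $c\lambda_{i,j}$. The other lies in $T_{i,v}$ and its left neighbor, so it also has diameter $\lesssim\lambda_{i,j}$. Hence $\mu(A_{i,v})\asymp\lambda_{i,j}^s\asymp\mu'(A'_{i,v})$, and both sets are round with an \emph{absolute} constant.

Moreover, $A_{i,v}$ is $\delta$-clopen with $\delta\gtrsim_R\lambda_{i,j}$, and it lies in $B(L_i(v),\rho)$ with $\rho\lesssim_R\lambda_{i,j}$. So it is a piece with a constant depending only on $R$. Its diameter is $\lesssim\Delta$. In the exact case, \eqref{eq:div} gives
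\begin{equation}\label{eq:equal}
\mu(A_{i,v})=\sum_{e\text{ enters }v}\theta(e)-\sum_{e\text{ leaves }v}\theta(e)=\mu'(A'_{i,v}).
\end{equation}

\medskip
\textit{Step 4. The free sets.} Let $D_1,\dots,D_t$ and $D'_1,\dots,D'_{t'}$ be the outer cells with their chips removed. Each has diameter $\lesssim\Delta$, contains a ball of radius $c\Delta$, and is a piece with a constant depending only on $R$. In particular each has measure $\asymp\Delta^s$. Every point of $A$ is at distance $\lesssim\Delta$ from some $D_a$, and likewise for $A'$. Hence $t\asymp\mu(A)\Delta^{-s}\asymp t'$.

\textit{Case 1. We are not in the exact case.} On the side with fewer sets, split off from each set $\lesssim1$ chips of measure $\asymp\Delta^s$, leaving a ball of radius $c\Delta$ intact, so that the numbers of sets become equal. Pair the resulting sets in any way.

\textit{Case 2. The exact case.} By \eqref{eq:equal}, and since needles are null, we have $\sum\mu(D_a)=\sum\mu'(D'_a)$. All terms lie in $p^k\Lambda_1$ for one $k$, where $\Lambda_1\subset I$ is a finite set of positive numbers depending only on $R$. Consider the solutions in non-negative integers of
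$$
\sum_{u\in\Lambda_1}x_uu=\sum_{u\in\Lambda_1}y_uu .
$$
By Dickson's lemma (a subset of $\mathbb N^k$ has finitely many minimal elements for the coordinatewise order), there are finitely many minimal non-zero solutions. By repeated subtraction, every solution is a sum of these. So the sets $D_a,D'_a$ can be divided into groups of size $\lesssim_R1$, in each of which the two sides have the same total measure.

For each group, lay out the measures from $A$ as consecutive intervals starting at $0$, and do the same for $A'$. The lengths of the intervals of the common refinement lie in $p^k\Lambda_2$, where $\Lambda_2\subset I$ is a finite set of positive numbers depending only on $R$. All the original intervals have length $\asymp\Delta^s$, so each is cut into $\lesssim1$ parts. Cut the sets $D_a,D_a'$ accordingly by Lemma \ref{lem:cut}, and pair the two sets which belong to the same interval. They have equal measure. The number of parts and the roundness of $D_a,D_a'$ are bounded absolutely, so the constant $R^*$ of that lemma is absolute.

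In both cases we obtain pairs of free sets whose measures agree up to an absolute factor. These sets are round with an absolute constant and are pieces with a constant depending only on $R$. Their diameters are $\lesssim\Delta$ and $\gtrsim_R\Delta$.

\medskip
\textit{Step 5. Conclusion.} All sets constructed in Steps 3 and 4 have diameter $\lesssim\Delta\asymp\ell_n(A')$. By Lemma \ref{lem:rough}, we can fix $n=n(M)$ so that these diameters are at most $|A|/2$ and $|A'|/2$ respectively. Then $\Delta\asymp_M|A|\asymp_M|A'|$ and $\lambda_{i,j}\asymp_Mb^{-j}|A|$. Hence the needles, the sets $A_{i,v}$ and the free sets form regular partitions of $A$ and $A'$ of the same type, with a constant depending only on $R$ and $M$. Lemma \ref{lem:regular} turns them into a matching, and by Steps 3 and 4 its children have the required properties. The theorem is proved.
\end{proof}

\appendix

\section{\textbf{Sharpness of Theorem \ref{thm:gasket}}}\label{app}

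\begin{lem}
A fractal gasket $K\notin\cF$ which has an $\alpha\beta$-block is not homeomorphic to a needle set.
\end{lem}

\begin{proof}
This is clear if $K=[0,1]$. Otherwise one component of $\bigcup_i\varphi_i(\triangle)$ contains all three vertices of $\triangle$. Let $K^*\subset K$ be the attractor of the maps whose triangles lie in this component. It contains the three vertices, so two of its first-order cylinders meet whenever their triangles do. By Hata's criterion \cite{Hata} (an attractor is connected if the intersection graph of its first-order cylinders is connected), $K^*$ is connected. If $K$ were homeomorphic to a needle set, then $K^*$ would be an arc, and $(0,1)$ would be open in $K^*$. But the tops of the small triangles standing on $[0,1]$ belong to $K^*$ and accumulate at every point of $[0,1]$.
\end{proof}

\begin{proof}[\textbf{Verification of Example \ref{exam}}]
Both gaskets have $18$ maps of ratio $r$ and one of ratio $r^2$. So $18p+p^2=1$, $p=\sqrt{82}-9$ and $\Z[p]=\Z[\sqrt{82}]$. Let $O$ be the interior of $\triangle$, and put $p_J=\sum_{i\in J}r_i^s$ for a block $J$.

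For $J\ne J_0$, the set $\bigcup_{i\in J}K_i$ is interior and has measure $p_J$. Conversely, an interior set is a union of cylinders of some fixed order, it misses $[0,1]$, and it contains every needle that it meets. If the order is large, it contains every cylinder of that order which it meets. Grouping these cylinders by the needle containing their base, we see that its measure is a sum of numbers $r_u^sp_Jp_{J_0}^j$ with $J\ne J_0$. Hence
$$
I_E=(p+p^2,\,3p)=(3,\,\sqrt{82}-8),\qquad I_F=(2p,\,2p+p^2)=\Z[p].
$$
The ideal $I_E$ has index $3$. If $I_E=aI_F$, then $a=x+y\sqrt{82}$ with integers $x,y$ such that $x^2-82y^2=\pm3$. This is impossible, since neither $3$ nor $-3$ is a square modulo $41$.
\end{proof}

\end{document}
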